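\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\wt{\widetilde}

\numberwithin{equation}{section}

\title[Topologically slice links and homology boundary links]{On smooth concordance of topologically slice links to homology boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A link of $m$ components is a homology boundary link if its group maps onto a free group of rank $m$. We obstruct smooth concordance to such links by estimating the concordance genus of covering links with knot Floer homology. It follows that, for every $m\geq 2$, there are topologically slice $m$-component links of $4$-ball genus one that are not smoothly concordant to any homology boundary link.
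\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ is a \emph{boundary link} if its components bound disjoint Seifert surfaces. More generally, an $m$-component link is a \emph{homology boundary link} if its group maps onto a free group of rank $m$ \cite{Smythe}. Let $g_4(L)$ be the least total genus of disjoint smooth surfaces in $B^4$, one bounded by each component of $L$. Let $g_c(L)$ be the least total genus of disjoint Seifert surfaces for a link smoothly concordant to $L$. Then
\[ g_4(L)\leq g_c(L)\leq\infty, \]
and $g_c(L)$ is finite exactly when $L$ is concordant to a boundary link. For a knot, $g_c$ is the concordance genus.

Cochran and Orr \cite{CochranOrr} found homology boundary links that are not concordant to boundary links; see also \cite{Livingston, Levine, ChaKo}. Concordance to a homology boundary link is harder to rule out, because the meridians may map to arbitrarily complicated words in the free group. A recent preprint \cite[Theorem G]{Pronilpotent} does so, by exhibiting a sublink of a homology boundary link that is not concordant to any homology boundary link. These results hold for locally flat concordance, so none of the examples is topologically slice. On the smooth side, the closest result we know is that of Cha and Ruberman \cite{ChaRuberman}. They found topologically slice links, with smoothly slice components, that are not smoothly concordant to any link with unknotted components.

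Is every topologically slice link smoothly concordant to a homology boundary link? To our knowledge this question has remained open, and no invariant of topological concordance can decide it. We show that the answer is no.

Our model is the work of Hom \cite{Hom} on the corresponding question for knots. She used the knot Floer homology of cables of a Whitehead double to bound the Seifert genus of all knots in a smooth concordance class at once, and obtained topologically slice knots with $g_4=1$ and $g_c$ arbitrarily large. We apply this idea to an infinite sequence of covering links of a single link. Hom's bound comes from the $\varepsilon$-equivalence class of the knot Floer complex. We know our covering links only up to cobordisms of controlled genus, so we retain just one invariant of that class, $\tau$, which is stable under such cobordisms.

\begin{Theorem}[{\cite{OS4ball}, \cite[Theorem 1.2]{HeddenCabling}}]
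\label{thm:tau}
The invariant $\tau$ is additive under connected sum and unchanged by reversal. If a knot $K\subset S^3$ bounds a smooth oriented surface of genus $g$ in a rational homology $4$-ball, then $|\tau(K)|\leq g$. The $(r,1)$-cable of $K$ satisfies $\tau(K_{r,1})\geq r\,\tau(K)$ for all $r\geq 1$.
\end{Theorem}

Let $n\geq 4$ be a power of two. Take the $n$-fold cover of $S^3$ branched along the second component of $L$, and then the double cover branched along one lift of the first component. Write $L^{(n)}$ for the preimage of $L$. A \emph{weight} $u$ assigns an integer to each component of $L^{(n)}$, and $\|u\|$ is the sum of the absolute values of these integers. A weight determines a link made of parallel copies of the components. We write $h_c(L,n,u)$ for the least first Betti number of a surface spanning that link, as $L$ varies in its concordance class; see Definition \ref{def:h}.

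\begin{Theorem}
\label{thm:bounded}
Suppose that $L$ is concordant to a homology boundary link. Then there is a constant $C$, independent of $n$, such that the weights $u$ that are divisible by $3$ and satisfy
\[ \|u\|\leq C \qquad\text{and}\qquad h_c(L,n,u)\leq C \]
span the space of all rational weights on $L^{(n)}$.
\end{Theorem}

\noindent Divisibility by $3$ serves only to clear a denominator later on.

For each $m\geq 2$ and each knot $K$, we construct an $m$-component link $L(K)$. When $\tau(K)\geq 3$, we show that $h_c$ grows at least linearly in $n$ on all bounded weights of this kind outside a certain hyperplane. Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil.

\begin{Theorem}
\label{thm:thelinks}
Let $m\geq 2$ and $p\geq 3$. The $m$-component link $L(D_{p,1})$ is topologically slice, has $4$-ball genus one, and is not smoothly concordant to any homology boundary link. In particular, $g_c(L(D_{p,1}))=\infty$. For each $m$, these links represent infinitely many smooth concordance classes.
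\end{Theorem}

\noindent Like the example of \cite{Pronilpotent}, each $L(K)$ is a sublink of a homology boundary link. Theorem \ref{thm:thelinks} shows that the phenomenon found there occurs smoothly within the topological concordance class of the unlink.

Tying knots into a ribbon link and passing to covering links are techniques of Cochran and Orr \cite{CochranOrr}, developed further in \cite{ChaKo, ChaKim}. The construction in \cite{Pronilpotent} also begins by tying knots into a ribbon link. Floer invariants were applied to covering links in \cite{CLR, ChaRuberman}, and satellites were compared with cables up to controlled cobordism in \cite{CochranHarvey}. What we add is a sequence of covers in which the genus is forced to grow whatever the words representing the meridians may be.

\vspace{.5cm}
\noindent\textbf{Organization.} Section \ref{sec:bounding} introduces covering links and proves Theorem \ref{thm:bounded}. Section \ref{sec:thelinks} constructs the links $L(K)$, bounds $h_c$ for them from below, and proves Theorem \ref{thm:thelinks}.

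Links are ordered and oriented. Surfaces are compact and oriented, and may be disconnected. Everything is smooth unless we say otherwise. We write $\F=\Z/2\Z$ and $[g,h]=ghg^{-1}h^{-1}$.

\section{Bounding the concordance genus of covering links}
\label{sec:bounding}

We begin with a standard fact about double covers; compare \cite{Levine}.

\begin{lemma}
\label{lem:double}
Let $f\colon X\to X'$ be a map of connected finite complexes satisfying one of the following conditions:
\begin{enumerate}
\item $f$ induces an isomorphism on $H^*(-;\F)$;
\item $X'$ is a graph and $f$ induces an isomorphism on $H^1(-;\F)$.
\end{enumerate}
Then every connected double cover $\wt X$ of $X$ is the pullback of a connected double cover $\wt X'$ of $X'$, and the lifted map $\wt X\to\wt X'$ satisfies the same condition.
\end{lemma}

\begin{proof}
Connected double covers correspond to nonzero classes $\chi\in H^1(-;\F)$, which proves the first assertion. The Gysin sequence with coefficients in $\F$,
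\[ H^{i-1}(X)\xrightarrow{\cup\chi}H^i(X)\to H^i(\wt X)\to H^i(X)\xrightarrow{\cup\chi}H^{i+1}(X), \]
is natural, so the five lemma settles case (1). In case (2), take $i=1$. The last map vanishes for both $X$ and $X'$, since all classes of degree one come from a graph. We may therefore replace the last group by zero and apply the five lemma again.
\end{proof}

Let $L=L_1\cup\dots\cup L_m$ be a link with $m\geq2$ and vanishing linking numbers, and let $n\geq4$ be a power of two. The $n$-fold cyclic cover of $S^3$ branched along $L_2$ is an $\F$-homology sphere, in which $L_1$ has $n$ lifts. Let $Y_n(L)$ be the double cover of this manifold branched along one of these lifts. It is again an $\F$-homology sphere. The deck group permutes the lifts transitively, so the choice of lift does not matter. The \emph{covering link} $L^{(n)}\subset Y_n(L)$ is the full preimage of $L$. Its exterior is obtained from the exterior of $L$ by a sequence of connected double covers.

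We consider only links whose Seifert longitudes lift to closed curves on every sheet. We will see that this holds for all the links we need. The lifted longitudes then frame $L^{(n)}$.

\begin{lemma}
\label{lem:concordance}
A concordance from $L$ to $L'$ lifts to a framed concordance from $L^{(n)}$ to $L'^{(n)}$ in a rational homology cobordism from $Y_n(L)$ to $Y_n(L')$. The longitudes of $L$ lift if and only if those of $L'$ do.
\end{lemma}

\begin{proof}
The inclusion of either link exterior into the concordance exterior is a homology equivalence. By repeated use of Lemma \ref{lem:double}(1), the cover of the exterior of $L$ extends over the concordance exterior, and both lifted inclusions are $\F$-homology equivalences.

The rest of the boundary of the concordance exterior consists of copies of $T^2\times[0,1]$, which identify the meridians and Seifert longitudes at the two ends. The cover is a product there. Thus the cover at the other end is the one defining $L'^{(n)}$, and the lifted longitudes correspond. Filling in the product pieces with copies of $D^2\times S^1\times[0,1]$ gives an $\F$-homology cobordism containing the required annuli. An $\F$-homology cobordism is also a rational one.
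\end{proof}

Given a weight $u=(u_j)$, form the link $L^{(n)}(u)$ by replacing the $j$th component of $L^{(n)}$ with $|u_j|$ parallel longitudes, oriented according to the sign of $u_j$. By Lemma \ref{lem:concordance}, a concordance from $L$ to $L'$ carries $u$ to a weight $u'$ on $L'^{(n)}$.

\begin{definition}
\label{def:h}
The number $h_c(L,n,u)$ is the minimum of $b_1(S')$, taken over all concordances from $L$ to a link $L'$ and all surfaces $S'\subset Y_n(L')$ with oriented boundary $L'^{(n)}(u')$. It is infinite if there is no such surface.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Fix a concordance from $L$ to a homology boundary link $L'$, with exterior $E$. Let $\Gamma$ be a wedge of $m$ circles, and let $f\colon E\to\Gamma$ be surjective on fundamental groups. Then $f$ is an isomorphism on $H_1$.

Each peripheral subgroup has cyclic image in $\pi_1(\Gamma)$. This image is generated by the image of the meridian, which is primitive in homology. The homology class of a Seifert longitude involves only the meridians of the other components. Hence each longitude maps trivially to $\pi_1(\Gamma)$, and the linking numbers vanish. After a homotopy, $f$ factors on each boundary torus through the projection to a meridian.

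Choose a regular value in each circle of $\Gamma$. Their preimages $S_1,\dots,S_m$ are surfaces whose boundaries consist of longitudes. These surfaces do not depend on $n$.

Let $\wt E$ be the exterior of $L'^{(n)}$. By Lemma \ref{lem:double}(2), it is the pullback of a finite cover $\wt\Gamma$ of $\Gamma$, and the lift $\wt f\colon\wt E\to\wt\Gamma$ is an isomorphism on $H^1(-;\F)$. In particular, the longitudes lift. Since $H_1(\wt\Gamma)$ is free, $\wt f$ is surjective on $H_1(-;\Q)$. Moreover,
\[ b_1(\wt E)\leq\dim H^1(\wt E;\F)=b_1(\wt\Gamma), \]
so $\wt f$ is an isomorphism on $H^1(-;\Q)$.

The classes dual to the edges of $\wt\Gamma$ span $H^1(\wt\Gamma;\Q)$. The pullback of such a class is dual to a surface $\wt S\subset\wt E$ that maps homeomorphically to one of the $S_i$. Its value on the $j$th meridian of $L'^{(n)}$ is the signed number of longitudes in $\partial\wt S$ on the $j$th boundary torus. The meridians form a basis of $H_1(\wt E;\Q)$, since $Y_n(L')$ is a rational homology sphere. Hence the weights obtained in this way span the space of rational weights.

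Take three parallel copies of $\wt S$. Whenever two adjacent boundary curves are oppositely oriented, join them by an annulus and push it into the interior. The resulting surface has boundary $L'^{(n)}(u')$, where $u'$ is three times the weight given by $\wt S$. Its first Betti number and $\|u'\|$ are bounded in terms of $S_1,\dots,S_m$ alone. Transporting these weights along the concordance proves the theorem.
\end{proof}

\section{The links $L(K)$}
\label{sec:thelinks}

Let $O\cup\alpha$ be an unlink in $S^3$, where $O$ has $m$ components and $\alpha$ is one further component. Call the first two components of $O$ by the names $A$ and $B$. Fix disjoint spanning disks for all the components, and a small base ball away from them. Recording crossings with the disks identifies the group of $O\cup\alpha$ with a free group. Let $a,b,y$ be the generators corresponding to $A,B,\alpha$. We will draw a curve $\beta$ that spells the word
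\begin{equation}
\label{eq:word}
w=y\,[b,\,byb^{-1}]\,[a,\,bab^{-1}].
\end{equation}

For a generator $x$, a \emph{lasso} for $gxg^{-1}$ is a small meridian disk of the corresponding component, extended to the base ball by a thin strip along a path that spells $g$. It is a disk meeting $O\cup\alpha$ once, and its boundary spells $gxg^{-1}$. Choose disjoint lassos for
\[ y,\qquad b,\qquad byb^{-1},\qquad a,\qquad bab^{-1}. \]
Thicken the boundaries of the last four to narrow annuli transverse to the lassos. Inside the base ball, plumb the annuli for $b$ and $byb^{-1}$ to form a punctured torus $T_1$, with the two lassos attached on opposite sides. We call these lassos the \emph{caps} of $T_1$. Form $T_2$ from $a$ and $bab^{-1}$ in the same way.

The $T_i$ miss $O\cup\alpha$, and compressing $T_i$ along either of its caps turns it into a disk. The caps of $T_1$ meet $B$ and $\alpha$ respectively, while both caps of $T_2$ meet $A$.

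Join the lasso for $y$ to $T_1$ and $T_2$ by bands in the base ball that avoid the caps. This gives a surface $G$ of genus two. We attach the bands at the corners of the plumbing squares so that $\beta=\partial G$ spells \eqref{eq:word} letter by letter, without cancellation. Counting letters, we see that
\begin{equation}
\label{eq:counts}
\text{$\beta$ meets the disks of $A$, $B$, $\alpha$ in $4$, $10$, $3$ points, respectively,}
\end{equation}
and misses the other disks. It has linking number zero with each component of $O$.

If $O$ is erased, each $T_i$ has a cap that misses $\alpha$. Compressing along these caps turns $G$ into a disk meeting $\alpha$ once, so $\beta$ is a meridian of $\alpha$.

Now tie a knot $K$ into a short arc of $\alpha$, and call the result $\alpha_K$. Since $\beta$ is a meridian of $\alpha_K$, zero-framed surgery on $\alpha_K\cup\beta$ yields $S^3$. We define $L(K)$ to be the image of $O$ in this $3$-sphere. The surgery curves have linking number zero with each component of $O$. Thus $L(K)$ has vanishing linking numbers, and its Seifert longitudes are those of $O$.

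The union of $L(K)$ with the dual knot of $\beta$ is a homology boundary link. Indeed, its group maps onto
\[ \pi_1\big(S^3_0(\alpha_K)\smallsetminus O\big)\cong\pi_1(S^3_0(K))*F_m, \]
and hence onto the free group $F_{m+1}$.

\begin{lemma}
\label{lem:4genus}
For every knot $K$, we have $g_4(L(K))\leq1$. If $K$ is topologically slice, then so is $L(K)$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is topologically slice. The split link $O\cup\alpha_K$ bounds disjoint locally flat disks in $B^4$. Remove a tubular neighborhood of the disk for $\alpha_K$, and attach a zero-framed $2$-handle along $\beta$. The result has boundary $S^3$ and Euler characteristic one. It is simply connected because $\beta$ is a meridian of $\alpha_K$. It is therefore homeomorphic to $B^4$ \cite{Freedman}, and the disks for $O$ slice $L(K)$.

Now let $K$ be arbitrary. We describe disjoint surfaces in $B^4$ bounded by $O\cup\beta$, working inward from the boundary. Let $A'$ be obtained by sliding $A$ off the edge of the cap for $a$. In doing so it crosses two oppositely oriented strands of $\beta$. Thus one saddle splits $A$ into $A'$ and a small circle around those two strands. This circle bounds a punctured torus missing all the other curves, namely a small disk tubed along an arc of $\beta$. Cap it off with that surface.

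Next, compress $G$ along the caps for $byb^{-1}$ and $a$. This gives a disk $\Delta\subset S^3$ bounded by $\beta$ and disjoint from $A'\cup(O\smallsetminus A)$. Cap off $\beta$ with $\Delta$. What remains is an unlink, which we cap off with disks.

The disk for $\beta$ is pushed in from $S^3$, so its exterior is the standard $S^1\times B^3$. A zero-framed $2$-handle along $\alpha_K$ cancels the $1$-handle. In the resulting smooth $4$-ball, the components of $L(K)$ bound disjoint surfaces of total genus one.
\end{proof}

We next lift the surgery description. The $n$-fold cover of $S^3$ branched along the unknot $B$ is $S^3$. In it, $A$ lifts to an unlink with components $A_k$, $k\in\Z/n\Z$. The double cover branched along $A_0$ is again $S^3$. Let $\wt O$, $\wt\alpha$, $\wt\alpha_K$ and $\wt\beta$ be the full preimages there of $O$, $\alpha$, $\alpha_K$ and $\beta$.

Label the $2n$ sheets over the base ball by pairs $(k,\pm)$. The monodromy is as follows:
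\begin{itemize}
\item $b$ sends $(k,\pm)$ to $(k+1,\pm)$;
\item $a$ exchanges $(0,+)$ and $(0,-)$ and fixes the other sheets;
\item every other generator acts trivially.
\end{itemize}
Let $\alpha_k^\pm$ be the lift of $\alpha$ whose meridian is the lift of $y$ at $(k,\pm)$. For $k\neq0$, define the lifts $A_k^\pm$ of $A_k$ in the same way, using $a$. The word $w$ acts trivially, and we write $\beta_k^\pm$ for the lift of $\beta$ starting at $(k,\pm)$.

\begin{proposition}
\label{prop:cover}
The manifold $Y_n(L(K))$ is zero-framed surgery on $\wt\alpha_K\cup\wt\beta$, and $L(K)^{(n)}$ is the image of $\wt O$. The link $\wt\beta$ is an unlink. In $H_1(S^3\smallsetminus(\wt O\cup\wt\alpha))$, with $\mu$ denoting a meridian,
\begin{equation}
\label{eq:class}
[\beta_k^\pm]=\mu(\alpha_k^\pm)-\mu(\alpha_{k+1}^\pm)+\mu(\alpha_{k+2}^\pm)+
\begin{cases}
\mu(A_1^\mp)-\mu(A_1^\pm) & k=0,\\
\mu(A_{-1}^\pm)-\mu(A_{-1}^\mp) & k=-1,\\
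0&\text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The spanning disks for $O\cup\alpha$ lift to disks. Hence the longitudes of $O$ lift, and the zero framing of $\alpha_K$ lifts to zero framings.

Compress $G$ along the cap for $byb^{-1}$. The union of the resulting surface with the two caps of $T_2$ is simply connected and misses $B$. It therefore has $n$ disjoint lifts to the first cover. In the $k$th lift, one cap meets $A_k$ and the other meets $A_{k+1}$, so at least one of them misses $A_0$. Compress along such a cap in every lift.

We obtain disjoint disks, missing $A_0$, that are bounded by the lifts of $\beta$ and induce the lifted framings. These disks lift to the second cover. Thus $\wt\beta$ is an unlink and its lifted framings are zero. At both stages the surgery solid tori are evenly covered, so performing the lifted surgeries gives the asserted branched cover.

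For \eqref{eq:class}, read $w$ starting at $(k,\pm)$. The factor $y[b,byb^{-1}]$ contributes the first three terms. If $k\neq0,-1$, then both $a$ and $bab^{-1}$ lift to loops, and their commutator contributes nothing. If $k=0$, then $a$ changes sheets, so the letters $bab^{-1}$ and $ba^{-1}b^{-1}$ contribute $\mu(A_1^\mp)$ and $-\mu(A_1^\pm)$. If $k=-1$, then $bab^{-1}$ changes sheets, so $a$ and $a^{-1}$ contribute $\mu(A_{-1}^\pm)$ and $-\mu(A_{-1}^\mp)$.
\end{proof}

The essential feature of \eqref{eq:class} is that $\wt O$ appears for only two consecutive values of $k$. This forces the next estimate, whatever weight is placed on $\wt O$. We use the notation for weights on $\wt\alpha$ as well.

\begin{lemma}
\label{lem:weights}
The matrix of linking numbers between $\wt\alpha$ and $\wt\beta$ is nonsingular. For each weight $u$ on $\wt O$ divisible by $3$, there is an integer weight $v$ on $\wt\alpha$ such that $\wt O(u)\cup\wt\alpha(v)$ has linking number zero with every component of $\wt\beta$. If $u(A_1^+)\neq u(A_1^-)$, then
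\[ \|v\|\geq\lfloor n/3\rfloor. \]
\end{lemma}

\begin{proof}
By \eqref{eq:class}, the matrix consists of two circulant blocks, one for each sign. Set $\omega=e^{\pi i/3}$. Since $n\equiv\pm2\pmod 6$, each block has determinant
\[ \prod_{t^n=1}(1-t+t^2)=|\omega^n-1|^2=3. \]
This proves the first two assertions.

Write $v_k=v(\alpha_k^+)$. The equations for $\beta_1^+,\dots,\beta_{n-2}^+$ are
\[ v_k-v_{k+1}+v_{k+2}=0,\qquad 1\leq k\leq n-2. \]
Adding consecutive equations gives $v_{k+3}=-v_k$ for $1\leq k\leq n-3$. Hence the sequence $|v_1|,\dots,|v_n|$ is $3$-periodic. The equation for $\beta_0^+$ is
\[ v_n-v_1+v_2=u(A_1^+)-u(A_1^-). \]
If the right side is nonzero, then some $v_k$ is nonzero. By periodicity, at least $\lfloor n/3\rfloor$ of the $v_k$ are nonzero integers.
\end{proof}

We now turn this into a genus bound. The entries of $v$ become cabling parameters, and we have no control over their size. It is therefore important that the bound on $\tau(K_{r,1})$ in Theorem \ref{thm:tau} is linear in $r$.

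\begin{proposition}
\label{prop:lower}
Suppose that $\tau(K)\geq2$. If $u$ is divisible by $3$ and $u(A_1^+)\neq u(A_1^-)$, then
\[ h_c(L(K),n,u)\geq\big(2\tau(K)-4\big)\lfloor n/3\rfloor-11\|u\|. \]
\end{proposition}

\begin{proof}
Let $v$ be given by Lemma \ref{lem:weights}. Fix a concordance from $L(K)$ to a link $L'$, and a surface $S'\subset Y_n(L')$ bounded by $L'^{(n)}(u')$. We will use $S'$ to build a surface in a rational homology ball whose boundary is a connected sum of cables of $K$.

\smallskip
\emph{The $4$-manifold.} Let $M$ be zero-framed surgery on the unlink $\wt\beta$. It bounds a boundary sum $V_0$ of $2n$ copies of $S^1\times B^3$. Set
\[ V=V_0\cup(M\times[0,1])\cup(\text{zero-framed $2$-handles along }\wt\alpha_K\times\{1\}). \]
By Proposition \ref{prop:cover}, $\partial V=Y_n(L(K))$. The boundary map from the $2$-handles to the $1$-handles is the matrix of Lemma \ref{lem:weights}, so $V$ is a rational homology ball. Let $W$ be the rational homology cobordism of Lemma \ref{lem:concordance}, and let $X$ be the double of $V\cup W$. Then $X$ is a rational homology $4$-sphere.

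\smallskip
\emph{A surface in $M\times\{0\}$.} For each component of $\wt O\cup\wt\alpha$, choose a lift of a spanning disk that is bounded by a longitude of that component. These lifts are disjoint. Take parallel copies of them, with numbers and orientations prescribed by $u$ and $v$. By \eqref{eq:counts}, the resulting disks meet $\wt\beta$ in at most $10\|u\|+3\|v\|$ points.

By the choice of $v$, the algebraic intersection with each component of $\wt\beta$ is zero. We can therefore remove the intersections in oppositely signed pairs, using nested tubes along $\wt\beta$. Each tube increases the first Betti number by at most two. This gives a surface $S\subset M\times\{0\}$ with
\begin{equation}
\label{eq:S}
\partial S=\wt O(u)\cup\wt\alpha(v),\qquad b_1(S)\leq10\|u\|+3\|v\|.
\end{equation}

\smallskip
\emph{The boundary along $\wt O$.} Extend $\wt O(u)$ by product annuli across $M\times[0,1]$, and then by parallel copies of the lifted concordance across $W$. At the far end, attach $S'$. This joins $S$ to $S'$ along $\|u\|$ circles.

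\smallskip
\emph{The boundary along $\wt\alpha$.} Index the components of $\wt\alpha$ with nonzero weight by $i$, and write $\alpha_i$ and $v_i$ for the component and its weight. Let $N_i$ be a thin tubular neighborhood of $\alpha_i$ containing the corresponding component $\alpha_i\#K$ of $\wt\alpha_K$.

Moving down through $N_i\times[0,1]$, perform a saddle that splits $\alpha_i\#K$ into $\alpha_i$ and a small copy of $K$. Continue $\alpha_i$ to level $0$, and let the copy of $K$ end on the boundary of a small $4$-ball $Q_i$ just below it. The resulting pair of pants has a normal framing that restricts to the zero framing on all three boundary curves. Together with the core of the $2$-handle, it forms a framed annulus from $\alpha_i\times\{0\}$ to the knot in $\partial Q_i$. Attach $|v_i|$ parallel copies of this annulus to $S$.

\smallskip
\emph{The estimate.} The pieces above meet only along their common boundaries. After smoothing corners, they form a properly embedded surface in $X\smallsetminus\bigcup_i\operatorname{int}Q_i$. By the Mayer--Vietoris sequence, its first Betti number is at most $b_1(S)+b_1(S')+\|u\|$.

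The knots in the spheres $\partial Q_i$ all arise from the same oriented local model. For a suitable orientation of $X$, the boundary of our surface in $\partial Q_i$ therefore consists of $|v_i|$ coherently oriented, zero-framed parallel copies of $K$ or of its reverse. Join the $Q_i$ into one ball along arcs that miss the surface. The complement of its interior is a rational homology ball $Z$ with boundary $S^3$.

In a collar of $\partial Z$, attach $|v_i|-1$ half-twisted bands to the $i$th family of parallel copies, turning it into the cable $K_{|v_i|,1}$ up to reversal. Attach further bands to form the connected sum $J$ of these cables. In all we use $\|v\|-1$ bands. Thus $J$ bounds a surface $F\subset Z$, and by \eqref{eq:S},
\[ b_1(F)\leq b_1(S)+b_1(S')+\|u\|+\|v\|\leq b_1(S')+11\|u\|+4\|v\|. \]
Discarding any closed components of $F$ does not increase $b_1(F)$. Theorem \ref{thm:tau} now gives
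\[ b_1(F)\geq2\tau(J)=2\sum_i\tau(K_{|v_i|,1})\geq2\tau(K)\|v\|. \]
Hence $b_1(S')\geq(2\tau(K)-4)\|v\|-11\|u\|$, and Lemma \ref{lem:weights} finishes the proof.
\end{proof}

It remains to compare the upper and lower bounds.

\begin{proof}[Proof of Theorem \ref{thm:thelinks}]
The knot $D$ has trivial Alexander polynomial, so it is topologically slice \cite{Freedman, FreedmanQuinn}. The same is then true of $D_{p,1}$. By Lemma \ref{lem:4genus}, the link $L(D_{p,1})$ is topologically slice and has $g_4\leq1$. Since $\tau(D)=1$ \cite{HeddenWhitehead}, Theorem \ref{thm:tau} gives $\tau(D_{p,1})\geq p$.

Suppose that $L(D_{p,1})$ is concordant to a homology boundary link, and let $C$ be the constant of Theorem \ref{thm:bounded}. A spanning set of weights cannot lie in the hyperplane $u(A_1^+)=u(A_1^-)$. So for every $n$, one of the weights provided by that theorem satisfies the hypotheses of Proposition \ref{prop:lower}, and we obtain
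\[ C\geq(2p-4)\lfloor n/3\rfloor-11C. \]
Since $p\geq3$, this fails for large $n$. Thus $L(D_{p,1})$ is not concordant to a homology boundary link. In particular it is not concordant to the unlink, so its $4$-ball genus is exactly one.

Finally, fix a link $L'$ in the family and take $n=4$. Let $d=3|H_1(Y_4(L'))|$. For each component of $L'^{(4)}$, the link of $d$ parallel longitudes is null-homologous, and so bounds a surface. Let $C'$ bound the first Betti numbers of these finitely many surfaces.

If $L(D_{p,1})$ is concordant to $L'$, apply Proposition \ref{prop:lower} to the weight equal to $d$ on $A_1^+$ and zero elsewhere. It gives
\[ C'\geq2p-4-11d. \]
Hence each smooth concordance class contains $L(D_{p,1})$ for only finitely many $p$.
\end{proof}

\end{document}
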